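\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{qu}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fd}{\operatorname{fd}}

\begin{document}

\title{Spaces $\ell$-Equivalent to $I^n$, $\R^n$\\ or a Self-Similar Compactum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n$ we characterize the spaces $X$ such that $C_p(X)$ is linearly homeomorphic to $C_p(I^n)$, which solves a problem of Arhangel'skii. They are the $n$-dimensional compacta which are countable unions of closed sets embeddable in $\R^n$, and for which a height of Cantor--Bendixson type is finite. We do the same for $\R^n$. More generally, the compacta assembled from any one self-similar compactum are completely classified by a single ordinal. In contrast, on the class of all compacta $\ell$-equivalence is at least as complicated as every analytic equivalence relation.
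\end{abstract}

\section{Introduction}

Tychonoff spaces $X$ and $Y$ are called \emph{$\ell$-equivalent} when $C_p(X)$ and $C_p(Y)$, their spaces of continuous real functions under the pointwise topology, are linearly homeomorphic. (We write $I=[0,1]$, and a \emph{compactum} is a non-empty compact metrizable space.) For the supremum norm the corresponding classification of compacta is classical. The uncountable ones form one class, by Milutin's theorem (see \cite{Pe}), and the countable ones were classified by Bessaga and Pe{\l}czy\'nski \cite{BP}. The pointwise topology retains much more, dimension for instance \cite{Pa}, and few $\ell$-equivalence classes have been determined. Among them are those of the zero-dimensional compacta \cite{BdG}, of the Hilbert cube and the universal Menger compacta \cite{Va}, and, through the work of G\'orak \cite{Go} and M\'atrai \cite{Ma}, of $I$.

Arhangel'skii \cite{A2} asked for an internal description of the spaces $\ell$-equivalent to the cube $I^n$. For $n\ge 2$ there are sufficient conditions, which cover compact polyhedra, manifolds and CW complexes of dimension $n$ \cite{Pa,KO,KM,Go}, but as far as we know there has been no characterization. We give one.

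\begin{thm}\label{main1} Let $n\ge 1$.

(a) A space is $\ell$-equivalent to $I^n$ if and only if it is an $n$-dimensional compactum, is a countable union of closed sets embeddable in $\R^n$, and has finite $I^n$-height.

(b) A space is $\ell$-equivalent to $\R^n$ if and only if it has a $k_\omega$ sequence of compacta as in (a), and the complement of each of its compact subsets contains a copy of $I^n$.
\end{thm}

Here a \emph{$k_\omega$ sequence} is an increasing sequence of compact sets which covers the space and determines its topology. Every compact subset lies in some term of such a sequence.

The height makes sense for many spaces besides cubes. Call an infinite compactum $M$ \emph{self-similar} if each of its non-empty open subsets contains a homeomorphic copy of $M$ (`self-homeomorphic' in \cite{CD}). Examples are the cubes, the Cantor set, the Menger compacta, the Sierpi\'nski carpet, the pseudo-arc, and $K^\N$ for any compactum $K$ with at least two points. For compact metrizable $A$ put
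\[ A' = \overline{\bigcup \{ K\subseteq A : K \text{ is a copy of $M$ and is nowhere dense in } A\}}. \]
Let $A^{(0)}=A$, $A^{(\alpha+1)}=(A^{(\alpha)})'$, and take intersections at limit ordinals. The \emph{$M$-height}, $h_M(A)$, is the least $\alpha$ with $A^{(\alpha)}=\emptyset$. If there is no such $\alpha$ the height is $\infty$, which exceeds all ordinals and is unchanged by multiplication. A compactum is \emph{piecewise $M$} if it is a countable union of closed sets embeddable in $M$. It is an \emph{$M$-compactum} if, in addition, it contains a copy of $M$.

Part (a) of Theorem~\ref{main1} is a special case of our main result.

\begin{thm}\label{main2} Let $M$ be self-similar and let $Y$ be an $M$-compactum.

(a) If $X$ is an $M$-compactum and $h_M(X)\cdot\omega=h_M(Y)\cdot\omega$, then $X$ is $\ell$-equivalent to $Y$.

(b) If a space $X$ is $\ell$-equivalent to $Y$, then $X$ is an $M$-compactum and $h_M(X)\cdot\omega=h_M(Y)\cdot\omega$.

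(c) If $M$ contains a nowhere dense copy of itself, then $Y$ is $\ell$-equivalent to $M$. Otherwise $Y$ is $\ell$-equivalent to $M\times[0,\omega^{\omega^\xi}]$ for exactly one $\xi<\omega_1$.
\end{thm}

To obtain Theorem~\ref{main1}(a) take $Y=M=I^n$. Its height is $1$, by invariance of domain. A piecewise $I^n$ compactum contains $I^n$ exactly when it has dimension $n$, by the countable sum theorem and the fact that $n$-dimensional subsets of $\R^n$ have interior.

The two alternatives in (c) correspond to the theorems of Milutin and of Bessaga and Pe{\l}czy\'nski. The first applies to the Cantor set, the Menger compacta and the Hilbert cube, where it recovers the results quoted above, and equally to the Sierpi\'nski carpet and the pseudo-arc. The second applies to $I^n$. G\'orak \cite{Go} showed that the $I^n$-compacta are the spaces $X$ with $C_p(X)$ uniformly homeomorphic to $C_p(I^n)$. So this uniform class splits into exactly $\aleph_1$ linear classes.

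The method also handles the \emph{fd-height}, $\fd(A)$, which Gartside and Feng \cite{GF} introduced to study linear images of $C_p(I)$. It is defined like $h_M$, but at each step one deletes the points which have a finite dimensional neighborhood. The resulting sets are written $A^{[\alpha]}$. Call a compactum $Y$ \emph{cubical} if $1<\fd(Y)<\infty$ and, whenever an open set $V$ meets $Y^{[\alpha+1]}$, the set $V\cap Y^{[\alpha]}$ contains cubes of every dimension. The simplest example is $F$, the one point compactification of $\bigoplus_n I^n$.

\begin{thm}\label{main3} Let $X$ and $Y$ be compacta.

(a) If $X$ and $Y$ are cubical and $\fd(X)\cdot\omega=\fd(Y)\cdot\omega$, then they are $\ell$-equivalent.

(b) If $X$ and $Y$ are $\ell$-equivalent, then $\fd(X)\cdot\omega=\fd(Y)\cdot\omega$.

(c) $X$ has finite fd-height if and only if $C_p(X)$ is linearly homeomorphic to a complemented subspace of $C_p(F)$.
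\end{thm}

Theorem~\ref{main2} describes a class by two invariants, a building block $M$ and an ordinal. Our last result shows that the first of these cannot be replaced by anything simple.

\begin{thm}\label{main4}
For every analytic equivalence relation $E$ on a Polish space there is a Borel assignment $x\mapsto M_x$ of self-similar subcompacta of the Hilbert cube, such that $x\mathrel{E}y$ if and only if $M_x$ is $\ell$-equivalent to $M_y$.
\end{thm}

Part~(a) of Theorems~\ref{main2} and~\ref{main3} is proved in Section~\ref{Constr}. Inductions on a height using partitions of unity occur in \cite{Go} and \cite{GF}. In \cite{GF} the constants grow at every step, and this confines the argument to finite heights. We work with averaging operators of norm one, in the sense of Milutin and Pe{\l}czy\'nski \cite{Pe}, whose measures have finite support. These can be built transfinitely with no loss. The proof then ends, as is usual in this subject, with Pe{\l}czy\'nski's decomposition method.

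The remaining parts of these two theorems are proved in Section~\ref{Pres}. We show that if the identity of $C_p(X)$ factors through $C_p(Y)$ by operators $S$ and $T$, then the height of $X$ is at most that of $Y$ times $\lfloor\|S\|\|T\|\rfloor$. The idea that large height forces large norms goes back to \cite{BP}, and our use of Baire category on supports is Pavlovskii's \cite{Pa}. The new ingredient is a family of lower semicontinuous functions which links the derived sets of $X$ to those of $Y$. Section~\ref{Rn} contains the proof of Theorem~\ref{main1}(b), and Section~\ref{Many} that of Theorem~\ref{main4}.

We leave two questions open.
\begin{qu} \

(1) What are the $\ell$-equivalence classes of compacta assembled from two self-similar compacta, neither of which embeds in the other?

(2) Is every non-zero complemented subspace of $C_p(I^n)$ linearly homeomorphic to $C_p(K)$ for some compactum $K$?
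\end{qu}

\section{Constructing $\ell$-Equivalences}\label{Constr}

\subsection{Factors and Lifts}

For a locally compact separable metrizable space $U$, let $C_0(U)$ be the space of continuous functions vanishing at infinity, with the \emph{pointwise} topology. So $C_0(U)=C_p(U)$ when $U$ is compact. By the closed graph theorem, continuous linear maps between such spaces are bounded in the supremum norm.

Write $U\preceq V$ if there are continuous linear maps $S:C_0(U)\to C_0(V)$ and $T:C_0(V)\to C_0(U)$ with $TS$ the identity. Equivalently, $C_0(V)\cong C_0(U)\times H$ for some $H$, where $\cong$ denotes linear homeomorphism. This relation is transitive and respects finite topological sums. The following facts are standard.

\begin{lem}\label{basic} Let $U$ and $V$ be locally compact and separable metrizable.
\begin{itemize}
\item[(i)] If $A\subseteq U$ is compact then $C_0(U)\cong C_0(A)\times C_0(U\setminus A)$.
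\item[(ii)] If $U\preceq V$ then $U\times\N\preceq V\times\N$.
\item[(iii)] There are countably many compact sets $C_j\subseteq U$ with $U\preceq\bigoplus_j C_j$.
\item[(iv)] If $U\preceq V\preceq U$ and $V\times\N\preceq V$, then $C_0(U)\cong C_0(V)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Dugundji's theorem (see \cite{vM}) gives a continuous linear extension operator $C_p(A)\to C_p(U)$. Multiplying by a compactly supported function equal to $1$ on $A$, we get an extension operator $e$ into $C_0(U)$. Use $f\mapsto (f\restriction A,\ f-e(f\restriction A))$.

(ii) Apply the bounded operators $S$ and $T$ in each coordinate.

(iii) Take a partition of unity $(p_j)_j$ on $U$ whose supports $C_j$ are compact and form a locally finite family. Set $Sf=(f\restriction C_j)_j$ and $T((g_j)_j)=\sum_j p_jg_j$.

(iv) Let $G=C_0(V\times\N)$. Then $G\cong G\times G\cong G\times C_0(V)$, and for some $H$,
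\[ C_0(V)\cong G\times H\cong G\times G\times H\cong G\times C_0(V)\cong G. \]
Thus $C_0(V)$ is linearly homeomorphic to its square. So is $C_0(U)$, since $U\times\N\preceq V\times\N\preceq V\preceq U$. Writing $C_0(U)\cong C_0(V)\times H_1$, we find that $C_0(U)\cong C_0(V)\times C_0(V)\times H_1\cong C_0(V)\times C_0(U)$. By symmetry the same holds for $C_0(V)$.
\end{proof}

A \emph{lift} of a compactum $K$ is a compactum $Z$, together with a continuous map $\pi:Z\to K$ and probability measures $\mu_x$ on $Z$, for $x\in K$, such that
\begin{itemize}
\item $\mu_x$ has finite support, contained in $\pi^{-1}(x)$, and
\item $x\mapsto\mu_x(g)$ is continuous for every $g\in C(Z)$.
\end{itemize}
We say $K$ \emph{lifts into} a space $V$ if it has a lift $Z\subseteq V$. Any copy of $K$ is a lift of $K$. If $K$ lifts into $V$ then, by restriction, so does every subcompactum of $K$.

The operators $Sf=f\circ\pi$ and $Tg(x)=\mu_x(g)$ are pointwise continuous, have norm one, and $TS$ is the identity. Hence, if $Z_j$ is a lift of $K_j$ for each $j\in\N$, then
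\begin{equation}\label{sumlift}
\textstyle\bigoplus_j K_j\preceq\bigoplus_j Z_j.
\end{equation}

The next lemma extends a lift from a closed subset, provided there is room beside it.

\begin{lem}\label{attach}
Let $A\subseteq K$ and $Y$ be compacta, let $V\subseteq Y$ be open, and let $Z_0\subseteq V$ be a lift of $A$. Suppose that every compactum $C\subseteq K\setminus A$ lifts into $W\setminus Z_0$, for every open $W\subseteq Y$ meeting $Z_0$. Then $K$ lifts into $V$.
\end{lem}

\begin{proof}
Fix metrics on $K$ and $Y$, and denote the map and measures of $Z_0$ by $\pi$ and $\mu_a$. Take a partition of unity $(p_j)_j$ on $K\setminus A$ whose supports $C_j$ are compact, are locally finite in $K\setminus A$, and satisfy $\operatorname{diam}C_j\le d(C_j,A)$. Let $a_j$ be a point of $A$ nearest to $C_j$. Then $d(x,a_j)\le 2d(x,A)$ for $x\in C_j$. If there are infinitely many indices, local finiteness gives $\sup_{x\in C_j}d(x,a_j)\to0$.

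List the pairs $(j,z)$, where $z$ is in the support of $\mu_{a_j}$, in order of increasing $j$. For each pair in turn choose a lift $Z_{j,z}\subseteq V\setminus Z_0$ of $C_j$ which lies within $1/j$ of $z$ and misses the lifts chosen earlier. This is possible because the earlier lifts form a compact set not containing $z$. Let $\mu^{j,z}_x$ be the measures of this lift.

The sets $Z_{j,z}$ accumulate only on $Z_0$. So $Z=Z_0\cup\bigcup Z_{j,z}$ is compact, and each $Z_{j,z}$ is clopen in $Z$. Extend $\pi$ over $Z$ by the maps $Z_{j,z}\to C_j$. To check continuity, let $w_k\in Z_{j_k,z_k}$ converge to $w\in Z_0$. Then $j_k\to\infty$, so $z_k\to w$ and $a_{j_k}=\pi(z_k)\to\pi(w)$. As $\pi(w_k)\in C_{j_k}$, also $\pi(w_k)\to\pi(w)$.

For $x\in K\setminus A$ define
\[ \mu_x=\sum_{j\,:\,x\in C_j} p_j(x)\sum_z \mu_{a_j}(\{z\})\,\mu_x^{j,z}. \]
This is a probability measure with finite support in $\pi^{-1}(x)$. Take $g\in C(Z)$, with modulus of continuity $\theta$. The function $x\mapsto\mu_x(g)$ is continuous on $A$ and on the open set $K\setminus A$, and for $x\notin A$,
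\[ \Big|\mu_x(g)-\sum_j p_j(x)\mu_{a_j}(g)\Big|\le\sum_jp_j(x)\,\theta(1/j). \]
Let $x\to a\in A$ with $x\notin A$. The least $j$ with $p_j(x)\ne0$ tends to infinity, and all $j$ with $p_j(x)\neq 0$ have $d(a_j,a)\le 3d(x,a)$. Therefore $\mu_x(g)\to\mu_a(g)$, and $Z$ is a lift of $K$.
\end{proof}

\subsection{Constructing Lifts}

Fix a self-similar $M$. It has no isolated points. By self-similarity, an open set which meets $A'$ contains a copy of $M$ that is a nowhere dense subset of $A$.

\begin{lem}\label{dich}
If $M'\ne\emptyset$ then every $M$-compactum has $M$-height $\infty$. If $M'=\emptyset$ then every piecewise $M$ compactum has countable $M$-height, and $M\times[0,\omega^\alpha]$ has $M$-height $\alpha+1$ for all $\alpha<\omega_1$.
\end{lem}

\begin{proof}
If $M'\ne\emptyset$ then every non-empty open subset of $M$ contains a nowhere dense copy of $M$. So $M'=M$, and a copy of $M$ survives in all derived sets.

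Let $M'=\emptyset$. Then $A'$ misses every open subset of $A$ which embeds in $M$. By Baire category a piecewise $M$ compactum $A$ has a non-empty open subset of this kind. So its derived sets decrease strictly until they vanish, and this happens at a countable stage. The same observation shows that, for a countable compactum $C$, the set $(M\times C)'$ is the product of $M$ with the set of non-isolated points of $C$. This gives the last claim.
\end{proof}

\paragraph{Lifting into $M$}

\begin{lem}\label{base}
Let $K$ be a piecewise $M$ compactum. If $K'=\emptyset$ or $M'\ne\emptyset$, then $K$ lifts into every non-empty open subset of $M$.
\end{lem}

\begin{proof}
Call a compactum \emph{liftable} if it lifts into $M$. It then lifts into every non-empty open subset of $M$.

A compactum in which every point has a liftable closed neighborhood is liftable. Indeed, take finitely many such neighborhoods whose interiors cover, and lift them into disjoint open subsets of $M$, with measures $\mu^i_x$. Then put $\mu_x=\sum_ip_i(x)\mu^i_x$ for a subordinate partition of unity $(p_i)_i$.

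So let $P$ be the closed set of points of $K$ with no liftable closed neighborhood, and suppose $P\ne\emptyset$. By Baire category some point of $P$ has a closed neighborhood $L$ in $K$ such that $L\cap P$ embeds in $M$. We get a contradiction by showing that $L$ is liftable.

Let $A$ be the boundary of $L\cap P$ in $L$. A point of $L\setminus A$ either lies outside $P$, or has $L\cap P$ as a neighborhood in $L$. Hence every compactum in $L\setminus A$ is liftable, and we may assume $A\ne\emptyset$.

We claim that $M$ contains a nowhere dense copy $Z_0$ of $A$. This is clear if $M'\ne\emptyset$. If $K'=\emptyset$ then $A$, being nowhere dense in $K$, contains no copy of $M$. So by self-similarity every copy of $A$ in $M$ is nowhere dense. Now Lemma~\ref{attach}, with $V=Y=M$, shows that $L$ is liftable.
\end{proof}

\paragraph{Lifting into a Space of Greater Height}

For the rest of this section we treat two cases together.
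\begin{itemize}
\item \emph{Case $M$.} The space $Y$ is an $M$-compactum, `tame' means piecewise $M$, and $h=h_M$.
\item \emph{Case fd.} The space $Y$ is cubical, all compacta are tame, $h=\fd$, and $A'$ and $A^{(\alpha)}$ stand for $A^{[1]}$ and $A^{[\alpha]}$.
\end{itemize}
In both cases $A\subseteq B$ implies $A'\subseteq B'$, no isolated point of $A$ is in $A'$, and $(A^{(\alpha)})^{(\beta)}=A^{(\alpha+\beta)}$. The height of a compactum is a successor ordinal or $\infty$.

\begin{lem}\label{climb}
If $K$ is a tame compactum, $K^{(\alpha)}=\emptyset$, and an open set $V\subseteq Y$ meets $Y^{(\alpha)}$, then $K$ lifts into $V$.
\end{lem}

\begin{proof}
We use induction on $\alpha$, and may assume $\alpha=h(K)=\beta+1$. Put $A=K^{(\beta)}$, so that $A\ne\emptyset=A'$.

First we find a lift $Z_0\subseteq V$ of $A$ which is a nowhere dense subset of $Y^{(\beta)}$. In Case $M$, the set $V$ contains a copy of $M$ which is a nowhere dense subset of $Y^{(\beta)}$, and $A$ lifts into this copy by Lemma~\ref{base}. In Case fd, $A$ is finite dimensional and so embeds in some $I^d$. Take $Z_0$ to be a copy of $A$ in a face of a $(d+1)$-cube contained in $V\cap Y^{(\beta)}$.

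If $C\subseteq K\setminus A$ is a compactum then $C^{(\beta)}\subseteq C\cap K^{(\beta)}=\emptyset$. If an open set $W$ meets $Z_0$ then $W\setminus Z_0$ meets $Y^{(\beta)}$. So $C$ lifts into $W\setminus Z_0$ by the inductive hypothesis, and Lemma~\ref{attach} applies.
\end{proof}

\begin{thm}\label{key}
If $X$ is a tame compactum and $h(X)\le h(Y)\cdot m$ for some $m\in\N$, then $X\times\N\preceq Y$.
\end{thm}

\begin{proof}
It suffices to find a point $y\in Y$ and countably many compacta $C_j$ such that $X\preceq\bigoplus_jC_j$, and each $C_j$ lifts into $W\setminus\{y\}$ for every open $W\ni y$.

To see why, repeat each $C_j$ infinitely often. Lemma~\ref{basic}(ii) then gives $X\times\N\preceq\bigoplus_jC_j$. Choose in turn lifts $Z_j\subseteq Y\setminus\{y\}$ of $C_j$, with $Z_j$ within $1/j$ of $y$ and disjoint from its predecessors. Then $Z=\{y\}\cup\bigcup_jZ_j$ is compact and $Z\setminus\{y\}=\bigoplus_jZ_j$. By (\ref{sumlift}) and Lemma~\ref{basic}(i),
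\[ \textstyle X\times\N\preceq\bigoplus_jC_j\preceq\bigoplus_jZ_j\preceq Z\preceq Y. \]

If $h(Y)=\infty$ then we are in Case $M$, and $M'\ne\emptyset$ by Lemma~\ref{dich}. By Lemma~\ref{base} we can take $C_j=X$, and any $y$ lying in a copy of $M$.

Otherwise let $\gamma$ be the largest power of $\omega$ with $\gamma\le h(Y)$. Then $h(X)\le\gamma\cdot k$ for some $k\in\N$, and by Lemma~\ref{basic}(i),
\[ C_p(X)\cong\prod_{i<k}C_0\big(X^{(\gamma\cdot i)}\setminus X^{(\gamma\cdot(i+1))}\big). \]
By Lemma~\ref{basic}(iii), $X\preceq\bigoplus_jC_j$ where each $C_j$ is a compactum contained in one of these $k$ differences. So $C_j$ is tame and $C_j^{(\gamma)}=\emptyset$.

Suppose $\gamma=1$. In Case $M$ take $y$ in a copy of $M$ and use Lemma~\ref{base}. In Case fd take $y\in Y^{[1]}$. The $C_j$ are then finite dimensional, and each $W\setminus\{y\}$ contains cubes of every dimension.

Suppose $\gamma$ is infinite. Then $\gamma<h(Y)$, because $h(Y)$ is a successor, so we can take $y\in Y^{(\gamma)}$. Given $j$, compactness provides $\alpha<\gamma$ with $C_j^{(\alpha)}=\emptyset$. Since $y\in Y^{(\alpha+1)}$, each $W\setminus\{y\}$ meets $Y^{(\alpha)}$, and Lemma~\ref{climb} applies.
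\end{proof}

Under the hypotheses of Theorem~\ref{main2}(a) or Theorem~\ref{main3}(a), each of $h(X)$ and $h(Y)$ is at most a finite multiple of the other. Theorem~\ref{key} gives $X\preceq Y\preceq X$ and $Y\times\N\preceq Y$. So $X$ and $Y$ are $\ell$-equivalent by Lemma~\ref{basic}(iv), and both statements are proved.

\section{Heights Preserved by $\ell$-Equivalence}\label{Pres}

In this section $X$ and $Y$ are arbitrary compacta with $X\preceq Y$, as witnessed by $S:C_p(X)\to C_p(Y)$ and $T:C_p(Y)\to C_p(X)$. Put $c=\|S\|\|T\|$. Our goal is the following theorem, whose first part is essentially due to Pavlovskii \cite{Pa}.

\begin{thm}\label{key2} \

(a) $X$ is a countable union of closed sets embeddable in $Y$.

(b) $h_M(X)\le h_M(Y)\cdot\lfloor c\rfloor$ for every self-similar $M$, and $\fd(X)\le\fd(Y)\cdot\lfloor c\rfloor$.
\end{thm}

A pointwise continuous linear functional is a finite combination of evaluations. So we can write, with finite sums,
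\[ Tg(x)=\sum_{y\in Y}a(x,y)g(y),\qquad Sf(y)=\sum_{u\in X}b(y,u)f(u). \]
For $x\in X$ let $\nu_x$ be the finitely supported signed measure on $Y\times X$ with mass $a(x,y)b(y,u)$ at $(y,u)$. Then $\|\nu_x\|\le c$. The integral of $g(y)f(u)$ against $\nu_x$ is $T(g\cdot Sf)(x)$, which is continuous in $x$. By the Stone--Weierstrass theorem, $x\mapsto\nu_x$ is weak$^*$ continuous.

For $x\in X$ and closed $B\subseteq Y$ define
\begin{align*}
D(x)&=\{y\in Y: a(x,y)b(y,x)\ne0\},\\
\Phi_B(x)&=|\nu_x|\big((Y\times X)\setminus(B\times\{x\})\big).
\end{align*}
Note that $\Phi_B(x)$ depends on $B$ only through the finite set $B\cap D(x)$, and decreases as this set grows. As $TS$ is the identity we have $\sum_ya(x,y)b(y,x)=1$. Hence $D(x)\ne\emptyset$, and
\begin{equation}\label{gap}
0\le\Phi_Y\le\Phi_\emptyset-1\le c-1.
\end{equation}

\begin{lem}\label{lsc}
If $G\subseteq X\times(Y\times X)$ is open, with sections $G_x$, then $x\mapsto|\nu_x|(G_x)$ is lower semicontinuous. In particular each $\Phi_B$ is lower semicontinuous.
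\end{lem}

\begin{proof}
Let $z_1,\dots,z_r$ be the atoms of $\nu_x$ in $G_x$. Choose a neighborhood $U$ of $x$ and disjoint open sets $W_i\ni z_i$, containing no other atom of $\nu_x$, with $U\times W_i\subseteq G$. Take continuous $\varphi_i:Y\times X\to[0,1]$ vanishing off $W_i$ with $\varphi_i(z_i)=1$. For $v\in U$ we have $|\nu_v|(G_v)\ge\sum_i|\nu_v(\varphi_i)|$, and the right side tends to $|\nu_x|(G_x)$ as $v\to x$.

For $\Phi_B$, take $G=\{(x,y,u): y\notin B \text{ or } u\ne x\}$.
\end{proof}

\begin{lem}\label{branch}
Let $K\subseteq X$ be closed. Every non-empty open subset of $K$ contains a non-empty open subset $U$ of $K$ for which there are a closed set $H\subseteq X$ disjoint from $U$, and continuous injections $y_1,\dots,y_k:U\to Y$, such that
\begin{itemize}
\item[(i)] $D(x)=\{y_1(x),\dots,y_k(x)\}$ for $x\in U$, and
\item[(ii)] $D(x)$ misses $\bigcup_iy_i(U)$ for $x\in X\setminus(U\cup H)$.
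\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{lsc}, an open set containing an atom of $\nu_x$ contains an atom of $\nu_v$ for all $v$ near $x$. So the number of atoms is lower semicontinuous. By Baire category it is bounded on some non-empty open subset $U$ of the given set. Passing to the open set where the maximum is attained, we can assume it is constant, say $r$. Separate the atoms of one $\nu_x$ by disjoint open sets and shrink $U$ around $x$. Then for $v\in U$ each of these open sets contains exactly one atom of $\nu_v$. So the atoms are $(y_i(v),u_i(v))$, $i\le r$, where all $y_i$ and $u_i$ are continuous on $U$.

Take each $i$ in turn. If $u_i$ is not the identity on $U$, shrink $U$ so that $\overline{u_i(U)}$ misses $U$. Renumber so that $u_i$ is the identity exactly for $i\le k$, and put $H=\bigcup_{i>k}\overline{u_i(U)}$. Then $H$ misses $U$, and (i) holds.

Now suppose that $v\in U$, $i\le k$, $x\notin H$, and $y=y_i(v)$ belongs to $D(x)$. Then $a(v,y)\ne0$ and $b(y,x)\ne0$, so $(y,x)$ is an atom of $\nu_v$. Thus $x=u_l(v)$ for some $l$. As $x\notin H$ we have $l\le k$, and so $x=v$. This proves both (ii) and the injectivity of $y_i$.
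\end{proof}

\begin{cor}\label{pieces}
Let $C\subseteq X$ be closed, let $P\subseteq Y$ be $F_\sigma$, and suppose $D(x)$ meets $P$ for all $x\in C$. Then $C$ is a countable union of compact sets embeddable in $P$.
\end{cor}

\begin{proof}
By the Lindel\"of property there is a largest open subset $O$ of $C$ which is such a union. If $K=C\setminus O$ is non-empty, take $U\subseteq K$ as in Lemma~\ref{branch}. It is the union of the $\sigma$-compact sets $y_i^{-1}(P)$, whose compact subsets embed in $P$. Then $O\cup U$ contradicts the maximality of $O$.
\end{proof}

The next lemma is the heart of the argument.

\begin{lem}\label{transfer}
Let $A\subseteq X$ and $B\subseteq Y$ be closed, and suppose $\Phi_B\le t$ on $A$. Then
\begin{itemize}
\item[(i)] $\Phi_{B'}\le t$ on $A'$, for the derived sets given by any self-similar $M$, and
\item[(ii)] $\Phi_{B^{[1]}}\le t$ on $A^{[1]}$.
\end{itemize}
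\end{lem}

\begin{proof}
(i) Let $K\subseteq A$ be a copy of $M$ which is nowhere dense in $A$. The set where $\Phi_{B'}\le t$ is closed, so it suffices to show that it meets every $U\subseteq K$ as in Lemma~\ref{branch}. Put
\[ R=\bigcup_iy_i(U),\qquad B_0=\overline{B\setminus R}. \]
Since $B\setminus B_0\subseteq R$, Lemma~\ref{branch}(ii) gives $\Phi_{B_0}=\Phi_B\le t$ on $A\setminus(K\cup H)$. The closure of this set contains $U$, because $K$ is nowhere dense in $A$ and the closed set $H$ misses $U$. By lower semicontinuity, $\Phi_{B_0}\le t$ on $U$.

We claim that $L_i=y_i^{-1}(B_0\setminus B')$ has empty interior in $U$. If not, $L_i$ contains a copy of $M$. Its image $N$ under $y_i$ is a copy of $M$ which lies in $B_0\cap R$ and misses $B'$. But $N\subseteq\overline{B\setminus R}\subseteq\overline{B\setminus N}$. So $N$ is nowhere dense in $B$, and $N\subseteq B'$, a contradiction.

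Each $L_i$ is the intersection of an open and a closed subset of $U$, so by the claim it is nowhere dense in $U$. Pick $x\in U$ outside all the $L_i$. Then $B_0\cap D(x)\subseteq B'$, and therefore $\Phi_{B'}(x)\le\Phi_{B_0}(x)\le t$.

(ii) Let $x\in A^{[1]}$. Choose an open $W\subseteq Y$ containing the finite set $D(x)\setminus B^{[1]}$, with $W\cap B$ finite dimensional. Put $B_0=B\setminus W$. Then $B_0\cap D(x)\subseteq B^{[1]}$, so it is enough to show that $\Phi_{B_0}(x)\le t$.

If this fails, then $\Phi_{B_0}>t\ge\Phi_B$ on a closed neighborhood $C$ of $x$ in $A$. So $D(v)$ meets $W\cap B$ for every $v\in C$. By Corollary~\ref{pieces} and the countable sum theorem, $\dim C\le\dim(W\cap B)$. This contradicts $x\in A^{[1]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key2}]
Part (a) is Corollary~\ref{pieces} with $C=X$ and $P=Y$.

For (b), let $h$ be either of the heights, with derived sets $A^{(\alpha)}$. We can assume $\eta=h(Y)<\infty$. Suppose $A\subseteq X$ is closed and $\Phi_Y\le t$ on $A$. Then, by induction on $\alpha$,
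\[ \Phi_{Y^{(\alpha)}}\le t \quad\text{on } A^{(\alpha)}. \]
The successor step is Lemma~\ref{transfer}. At a limit $\lambda$, finiteness of $D(x)$ gives $\Phi_{Y^{(\lambda)}}(x)=\Phi_{Y^{(\alpha)}}(x)$ for some $\alpha<\lambda$.

Taking $\alpha=\eta$ we get $\Phi_\emptyset\le t$ on $A^{(\eta)}$. So $\Phi_Y\le t-1$ on $A^{(\eta)}$, by (\ref{gap}). Start with $A=X$ and $t=c-1$, and repeat this $m=\lfloor c\rfloor$ times. It follows that $\Phi_Y\le c-1-m<0$ on $X^{(\eta\cdot m)}$. So that set is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(b) and (c)]
Compactness is preserved by $\ell$-equivalence \cite{A1}. So is having a countable network, since a space $Z$ has one exactly when $C_p(Z)$ does. Hence $X$ is a compactum, and Theorem~\ref{key2} applies in both directions.

By part (a) of that theorem $X$ is piecewise $M$. In the other direction, a copy of $M$ in $Y$ is a countable union of closed sets embeddable in $X$. One of these has interior in the copy, so $M$ embeds in $X$. By part (b), each of $h_M(X)$ and $h_M(Y)$ is at most a finite multiple of the other, so $h_M(X)\cdot\omega=h_M(Y)\cdot\omega$. This proves Theorem~\ref{main2}(b).

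Statement (c) follows from (a), (b) and Lemma~\ref{dich}. Indeed $(\omega^\xi+1)\cdot\omega=\omega^{\xi+1}$, and every countable $\eta\ge1$ has $\eta\cdot\omega=\omega^{\xi+1}$ for exactly one $\xi<\omega_1$.
\end{proof}

Theorem~\ref{main3}(b) follows from Theorem~\ref{key2}(b) in the same way. Since $F$ is cubical and $\fd(F)=2$, Theorems~\ref{key} and~\ref{key2}(b) with $Y=F$ give Theorem~\ref{main3}(c).

\section{Spaces $\ell$-Equivalent to $\R^n$}\label{Rn}

Let $(K_j)_{j\ge1}$ be a $k_\omega$ sequence of compacta for a space $X$, and put $K_0=\emptyset$. Fix continuous linear extension operators $e_j:C_p(K_{j-1})\to C_p(K_j)$, with $e_1=0$. As in \cite[Section 3]{GF}, the map $f\mapsto\big(f\restriction K_j-e_j(f\restriction K_{j-1})\big)_j$ can be inverted recursively, and gives
\begin{equation}\label{prod}
C_p(X)\cong\prod_jC_0(K_j\setminus K_{j-1}).
\end{equation}
Iterating the $e_j$ also gives continuous linear extension operators $C_p(K_j)\to C_p(X)$.

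\begin{proof}[Proof of Theorem~\ref{main1}(b)]
Suppose $X$ satisfies the stated conditions. Passing to a subsequence, we can assume each $U_j=K_j\setminus K_{j-1}$ contains a copy of $I^n$. Then $I^n\preceq U_j\preceq K_j\preceq I^n$, by Lemma~\ref{basic}(i) and Theorem~\ref{main1}(a). Also $I^n\times\N\preceq I^n$, by Theorem~\ref{key}. So Lemma~\ref{basic}(iv) and (\ref{prod}) give $C_p(X)\cong C_p(I^n)^\N$. This applies to $\R^n$ too, so $X$ is $\ell$-equivalent to $\R^n$.

Conversely let $S:C_p(X)\to C_p(\R^n)$ be a linear homeomorphism, with inverse $T$. We use two known results. First, if $C_p(X)$ is a continuous linear image of $C_p(Z)$, where $Z$ is a submetrizable, strongly countable dimensional $k_\omega$ space, then $X$ has these properties too \cite[Section 4]{GF}. So $X$ has a $k_\omega$ sequence of compacta $(K_j)_j$. Second, if $L:C_p(Z_1)\to C_p(Z_2)$ is continuous and linear and $K\subseteq Z_2$ is compact, then the supports of the functionals $f\mapsto Lf(z)$, $z\in K$, have functionally bounded union \cite{A1}. In a $k_\omega$ space such a set has compact closure.

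Fix $j$. There is thus a cube $Q\subseteq\R^n$ such that $Tg\restriction K_j$ depends only on $g\restriction Q$. Extend $f\in C_p(K_j)$ over $X$, apply $S$, and restrict to $Q$. We recover $f$ by extending over $\R^n$, applying $T$, and restricting to $K_j$. Hence $K_j\preceq Q$. By Theorem~\ref{key2}, $K_j$ is piecewise $I^n$ and has finite $I^n$-height.

Now take an $n$-cube $Q_1\subseteq\R^n$ disjoint from $Q$, and $k>j$ such that $Sf\restriction Q_1$ depends only on $f\restriction K_k$. Let $e:C_p(Q_1)\to C_p(\R^n)$ be a continuous linear extension operator whose values vanish on $Q$. Then $g\mapsto(Teg)\restriction K_k$ takes values in $C_0(K_k\setminus K_j)$, and $g$ is recovered by extending over $X$, applying $S$ and restricting to $Q_1$. So $Q_1\preceq K_k\setminus K_j\preceq K^*$, where $K^*$ is the one point compactification of $K_k\setminus K_j$.

By Theorem~\ref{key2}(a) and Baire category, $K^*$ contains a copy of $I^n$. Hence so does $K_k\setminus K_j$. Thus the complement of every compact set contains a copy of $I^n$, and all but finitely many of the $K_j$ are as in Theorem~\ref{main1}(a).
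\end{proof}

\section{Constructing Many Self-Similar Compacta}\label{Many}

\begin{lem}\label{biemb}
Two self-similar compacta are $\ell$-equivalent if and only if each embeds in the other.
\end{lem}

\begin{proof}
Necessity is contained in Theorem~\ref{main2}(b). For sufficiency use Lemma~\ref{basic}(i) and (iv), noting that $M\times\N\preceq M$ by Theorem~\ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
Marcone and Rosendal \cite{MR} proved that every analytic quasi-order is Borel reducible to embeddability of dendrites. So there is a Borel assignment of continua $K_x\subseteq I^\N$ such that $x\mathrel{E}y$ if and only if $K_x$ embeds in $K_y$. We may assume that $E$ has at least two classes, and then no $K_x$ is a point. By Lemma~\ref{biemb} it suffices to assign, in a Borel way, a self-similar $M(K)$ to each non-degenerate continuum $K\subseteq I^\N$, so that $K$ embeds in $L$ if and only if $M(K)$ embeds in $M(L)$.

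Choose points $d_j(K)$, $j\in\N$, which are dense in $K$ and are Borel functions of $K$ (the Kuratowski--Ryll-Nardzewski theorem). Put
\[ P(K)=(K\times\{0\})\cup\{(d_j(K),1/j):j\in\N\}\subseteq I^\N\times I. \]
This is a compactum whose isolated points are dense. Let $t:I^\N\times I\to I$ be the last coordinate. Define a continuous self-map $\Theta$ of the Hilbert cube $(I^\N\times I)^\N$ by
\[ \Theta(p_1,p_2,\dots)=\big(p_1,\ t(p_1)p_2,\ t(p_1)t(p_2)p_3,\ \dots\big), \]
and let $M(K)=\Theta(P(K)^\N)$. The map $K\mapsto M(K)$ is Borel. Two sequences have the same image under $\Theta$ exactly when they agree up to and including the first term with $t=0$, or everywhere if there is no such term.

The preimage of a non-empty open subset of $M(K)$ contains a set $\{p_1\}\times\dots\times\{p_r\}\times P(K)^\N$ with all $p_i$ isolated. The image of this set is a copy of $M(K)$. So $M(K)$ is self-similar.

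Suppose $e$ embeds $K$ in $L$. Choose $k_1<k_2<\cdots$ with $d_{k_j}(L)$ within $1/j$ of $e(d_j(K))$. Sending the $j$th isolated point to the $k_j$th extends $e$ to an embedding of $P(K)$ in $P(L)$. Its countable power preserves and reflects the identifications made by $\Theta$. So it induces an embedding of $M(K)$ in $M(L)$.

For the converse, $M(K)$ contains a copy of $K$, so it is enough to embed each non-degenerate continuum $C\subseteq M(L)$ in $L$. Let the $r$th coordinate be the first which is not constant on $C$. The product $\tau=t(p_1)\cdots t(p_{r-1})$ is determined by the earlier coordinates, so it is constant on $C$. It is positive, for otherwise the $r$th coordinate would vanish on $C$. The $r$th coordinate divided by $\tau$ maps $C$ onto a non-degenerate continuum in $P(L)$, which must lie in $L\times\{0\}$. Then all later coordinates vanish on $C$, and so this map is an embedding.
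\end{proof}

\end{document}
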